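\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hP}{\widehat{\mathcal P}}
\newcommand{\hA}{\widehat A}
\newcommand{\one}{\mathbf 1}
\newcommand{\hull}[1]{\langle #1\rangle}

\title{Combinatorial Zeta Functions of Colored Complexes\\ and of Buildings of Classical Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

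\begin{abstract}
Let $X$ be a finite complex properly colored by $\Z/n\Z$. With no restriction on its dimension or its links, we prove
\[
\prod_{k=1}^{\dim X}Z_k^\epsilon(X,u)^{(-1)^{k+1}}=(1-u^n)^{\chi(X)}M(X,u)^{-1}.
\]
Here $M$ is the M\"obius vertex polynomial and $Z_k^\epsilon$ is an Euler product over closed $k$-galleries with locally defined weights. The weights are $0$ or $1$ when the local posets are lattices. The identities of Kang--Wang in type $\widetilde A_2$ and of Kang--Yu for $\mathrm{PGL}_n$ are special cases. The proof treats one closed path at a time and also applies to systems of gated cells. This gives an Ihara identity for the standard $L$-function on finite quotients of buildings of types $\widetilde B_r$, $\widetilde C_r$ and $\widetilde D_r$, in every rank.
\end{abstract}

\section{Introduction}

The Ihara zeta function counts the closed non-backtracking paths of a finite graph. Up to a power of $1-u^2$, it is the reciprocal of a determinant on the vertices \cite{Ih,Ha,Ba}. This formula holds for every finite graph. The higher-dimensional identities modeled on it have required the complex to look locally like a building.

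For quotients of the building of $\mathrm{PGL}_3$, an identity relating an edge zeta function, a chamber zeta function and an $L$-function was proved in \cite{KL,KLW}. The group $\mathrm{PGSp}_4$ was treated in \cite{FLW,KLW2}. Two recent papers go further. Kang and Yu \cite{KY} attach a zeta function to the faces of each dimension and obtain an identity for $\mathrm{PGL}_n$ over a local field or a division algebra. Kang and Wang \cite{KW} dispense with the group in dimension two. They prove
\begin{equation}\label{eq:KW}
\frac{Z_1(X,u)}{Z_2(X,-u)}=(1-u^3)^{\chi(X)}M(X,u)^{-1}
\end{equation}
for finite $3$-colored triangular complexes whose links are \emph{weak $A_2$ links}, that is, connected bipartite graphs of girth $6$ in which any two edges lie on a hexagon. In both papers a geodesic proceeds by crossing a link to an opposite vertex.

Our first aim is to remove both the restriction on the dimension and the hypothesis on the links from \eqref{eq:KW}. Theorem~\ref{thm:main} states that every finite complex colored by $\Z/n\Z$ satisfies
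\[
\prod_{k=1}^{\dim X}Z_k^\epsilon(X,u)^{(-1)^{k+1}}=(1-u^n)^{\chi(X)}M(X,u)^{-1}.
\]
In general an Euler factor of $Z_k^\epsilon$ is a determinant formed from local transition matrices. It simplifies in three stages.
\begin{enumerate}
\item If the links are order complexes for the color order, each step has an integer weight, which is a sum of M\"obius values. This covers every $3$-colored complex.
\item If the local posets are lattices, the weights are $0$ or $1$. A step is allowed exactly when the departing and arriving vertices have trivial meet.
\item If the lattices are modular and ranked by color, every step of a closed geodesic is an opposition. We recover the theorems of \cite{KW} and \cite{KY}.
\end{enumerate}
Opposition has to be given up in order to go beyond \cite{KW}. Among nonpositively curved colored triangular complexes without free edges, \eqref{eq:KW} holds with the original definitions only if all links are weak $A_2$ links (Theorem~\ref{thm:converse}).

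Our second aim is to leave type $\widetilde A$. Theorem~\ref{thm:gated} is an identity of the same shape for systems of gated cells, such as cube complexes. Applied to a finite quotient of a building of type $\widetilde B_r$, $\widetilde C_r$ or $\widetilde D_r$, it gives (Theorem~\ref{thm:classical})
\[
\prod_{k=1}^{r}Z_k^\epsilon(X,u)^{(-1)^{k+1}}=E(X,u)\,L(X,Qu).
\]
Here the zeta functions count straight closed geodesics, $L$ is the standard $L$-function, $Q$ is a constant, and $E$ is an explicit factor that depends only on the parameters of the building and the numbers of cells. For $\mathrm{SO}_5\cong\mathrm{PGSp}_4$ the right side is that of \cite{FLW}. We know of no earlier identity of this kind for these types in rank greater than two. Buildings of exceptional type are covered by Theorem~\ref{thm:main}, but we do not relate their vertex polynomial to an $L$-function.

The proofs in \cite{KW,KY} use a cochain homotopy. We instead compare logarithms one closed path at a time, in the spirit of the proof of Foata and Zeilberger for graphs \cite{FZ}. A closed path determines a monotone map of a discrete circle, and the geodesics come from its periodic orbits. This mechanism is known in the theory of monomial algebras. Igusa and Zacharia \cite{IZ} reduce cyclic homology to single cycles, and Hanson and Igusa \cite{HI} express the resulting Euler characteristic through the periodic orbits of such a map. Lemma~\ref{lem:circle} is a form of their count. The pointed faces and the sign $\epsilon$ are taken from \cite{KY}, and the M\"obius vertex polynomial from \cite{KY,KW}.

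Sections~\ref{s:local}--\ref{s:mobius} set up the local geometry, the zeta functions and the vertex polynomial. The main identity is proved in Section~\ref{s:proof}, and the converse to \eqref{eq:KW} in Section~\ref{s:converse}. Sections~\ref{s:gated} and~\ref{s:classical} treat gated cells and buildings of classical type. Section~\ref{s:examples} checks the formulas on examples.

\section{Local Geometry}\label{s:local}

\subsection{Colored complexes and short paths}

Let $Y$ be a locally finite simplicial complex with a coloring $\tau\colon Y^{(0)}\to\Z/n\Z$ in which adjacent vertices have different colors. Let a group $\Gamma$ act on $Y$ preserving colors, freely on the vertices, and with finitely many orbits. We call $X=\Gamma\backslash Y$ a \emph{finite colored complex}. For $\Gamma=1$ this is an arbitrary finite simplicial complex with an arbitrary proper coloring. The group serves only to include quotients that are not simplicial. Let $N_k$ be the number of orbits of $k$-faces, so that $\chi(X)=\sum_k(-1)^kN_k$. Local notions refer to $Y$, and operators act on $\Gamma$-invariant functions.

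An \emph{arrow} is an ordered pair $(x,y)$ of adjacent or equal vertices. Its \emph{length} $\ell(x,y)$ is the representative of $\tau(y)-\tau(x)$ in $\{1,\dots,n\}$. In particular, the loop $(x,x)$ has length $n$. For a path $b$, write $|b|$ for its number of arrows and $\ell(b)$ for their total length. If $|b|\ge1$, we call $b$ \emph{nontrivial} and write $b^-$ for $b$ without its last arrow.

\begin{definition}[Short path]
A path $b$ is \emph{short} if its vertices form a face and $\ell(b)\le n$.
\end{definition}

Subpaths of short paths are short. A short path $(v_0,\dots,v_k)$ of length less than $n$ lists a $k$-face in cyclic color order, and is called a \emph{pointed $k$-face}. A short path of length $n$ runs through a pointed $(k-1)$-face and returns to $v_k=v_0$. We call it a \emph{full turn}. Every nontrivial short path from $x$ to $y$ has length $\ell(x,y)$.

\subsection{Ordered links}

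For vertices $y,z$ of $\Lk(x)$, write $y<_xz$ if $(x,y,z)$ is a pointed $2$-face.

\begin{definition}[Locally ordered complex]
The complex $X$ is \emph{locally ordered} if each $<_x$ is a partial order whose chains are the faces of $\Lk(x)$. In that case the \emph{augmented local poset} $\hP(x)$ is obtained by adding a least element $x$ and a greatest element $\pi x$. We write $\mu_x(p)$ for its M\"obius function from $x$ to $p$.
\end{definition}

In a locally ordered complex, the short paths starting at $x$ are the chains of $\hP(x)$ starting at $x$. A final return to $x$ is recorded as $\pi x$.

\begin{example}
If $n=3$, then $X$ is always locally ordered. Call a vertex $y$ of $\Lk(x)$ a \emph{point} if $\ell(x,y)=1$ and a \emph{line} if $\ell(x,y)=2$. Then $\hP(x)$ is a lattice exactly when $\Lk(x)$ has no $4$-cycle, which is the link condition for nonpositive curvature. A weak $A_2$ link gives a modular lattice of rank three, by \cite[Section~2]{KW}.

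In the building of $\mathrm{PGL}_n$, the poset $\hP(x)$ is the lattice of subspaces of an $n$-dimensional vector space. Nonmodular lattices of large rank occur in Bestvina's complexes for braid groups \cite{Be}, where $\hP(x)$ is the weak order on a symmetric group.
\end{example}

\begin{lemma}\label{lem:refine}
Let $X$ be locally ordered, let $(v_0,\dots,v_k)$ be a path with $k\ge1$, and let $b_j$ be a nontrivial short path from $v_{j-1}$ to $v_j$.
\begin{enumerate}
\item The path $b_1\cdots b_k$ is short if and only if $(v_0,\dots,v_k)$ is short.
\item Suppose these paths are short. Let $b$ be a short path from $v_k$, possibly trivial, whose chain in $\hP(v_k)$ ends at $p$. Then $b_1\cdots b_kb$ is short if and only if $p\le v_0$ in $\hP(v_k)$. For a full turn, $v_0=v_k$ is read as the least element.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two paths have the same length, so ``only if'' is clear. For the converse, replace one arrow $(x,y)$ of a short path at a time. If $x=y$, this arrow is the whole path. Otherwise the vertices of the path other than $x$ form a chain in $\Lk(x)$ with least element $y$, and the inserted vertices form a chain below $y$. Their union is a chain, hence a face of $\Lk(x)$.

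(2) By (1) we may assume that each $b_j$ is an arrow. For a full turn, both conditions say that $b$ is trivial. Otherwise $v_0<\dots<v_{k-1}$ in $\hP(v_k)$, and the total length is at most $n$ exactly when $\ell(b)\le\ell(v_k,v_0)$. Given this inequality, the vertices form a face exactly when $p\le v_0$. Finally, $p\le v_0$ implies the inequality.
\end{proof}

\section{Zeta Functions of Galleries}\label{s:zeta}

\subsection{Galleries and transition matrices}

A \emph{closed path with $m$ steps} is a path $P=(v_i)_{i\in\Z}$ such that $v_{i+m}=\gamma v_i$ for some $\gamma\in\Gamma$ and all $i$, taken modulo $\Gamma$. Thus it is a based closed path in $X$. Its length $\ell(P)$ is that of $(v_0,\dots,v_m)$. Powers, primitivity and cyclic equivalence classes $[P]$ have their usual meaning.

\begin{definition}[Gallery]
For $k\ge1$, a closed path $P$ with $m$ steps is a \emph{closed $k$-gallery} if all its \emph{windows} $(v_i,\dots,v_{i+k})$ are short. It is \emph{stationary} if all windows are full turns, so that it circles a single face. Its sign is $\epsilon(P)=(-1)^{(k+1)m}$.
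\end{definition}

A \emph{refinement} of a short path $(v_0,\dots,v_k)$ is a tuple $(b_1,\dots,b_k)$ of nontrivial paths, with $b_j$ from $v_{j-1}$ to $v_j$, such that $b_1\cdots b_k$ is short. The \emph{transition} from a refinement $(b_1,\dots,b_k)$ to a refinement $(b_2,\dots,b_{k+1})$ has coefficient $(-1)^{|b_{k+1}|-1}$ if
\begin{equation}\label{eq:tight}
b_1\cdots b_kb_{k+1}^-\ \text{ is short}\qquad\text{and}\qquad b_1\cdots b_kb_{k+1}\ \text{ is not short}.
\end{equation}
All other coefficients are zero. This gives a matrix between the refinements of consecutive windows, which depends only on the star of $v_k$. Multiplying these matrices once around a closed $k$-gallery $P$ gives a square integer matrix $H_P$, and $H_{P^j}=H_P^j$.

\begin{definition}[Zeta functions]
The $k$-th zeta function of $X$ is
\[
Z_k^\epsilon(X,u)=\prod_{[P]}\det\bigl(\Id-\epsilon(P)u^{\ell(P)}H_P\bigr)^{-1}\in\Z[[u]],
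\]
where $[P]$ runs over the classes of primitive nonstationary closed $k$-galleries.
\end{definition}

For $k>\dim X$ the product is empty. Let $\widetilde T_k$ be the operator on refinements whose entries are the transition coefficients multiplied by $u^{\ell(b_{k+1})}$.

\begin{proposition}\label{prop:rational}
For every $k\ge1$,
\[
Z_k^\epsilon(X,u)=(1-u^n)^{N_{k-1}}\det\bigl(\Id+(-1)^k\widetilde T_k\bigr)^{-1}.
\]
\end{proposition}

\begin{proof}
We have $\tr\widetilde T_k^{\,m}=\sum_Pu^{\ell(P)}\tr H_P$, summed over closed $k$-galleries with $m$ steps. In
\[
-\log\det\bigl(\Id+(-1)^k\widetilde T_k\bigr)=\sum_{m\ge1}\frac{(-1)^{(k+1)m}}m\tr\widetilde T_k^{\,m},
\]
the nonstationary galleries contribute $\log Z_k^\epsilon$, as one sees by grouping the powers of each primitive one. A stationary gallery has $m=jk$ steps, length $jn$ and sign $+1$, and there are $kN_{k-1}$ of them for each $j\ge1$. After a full turn, \eqref{eq:tight} says that $b_{k+1}$ is a single arrow, so $\tr H_P=1$. Hence the stationary galleries contribute $-N_{k-1}\log(1-u^n)$.
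\end{proof}

\subsection{Successor weights}

Suppose now that $X$ is locally ordered. To pointed $k$-faces $(v_0,\dots,v_k)$ and $(v_1,\dots,v_{k+1})$ attach the \emph{successor weight}
\begin{equation}\label{eq:K}
K(v_0,\dots,v_{k+1})=\sum_{\substack{p\in\hP(v_k)\\ p\le v_0,\ p\le v_{k+1}}}\mu_{v_k}(p).
\end{equation}
Let $T_k$ be the operator on pointed $k$-faces with entries $K(v_0,\dots,v_{k+1})u^{\ell(v_k,v_{k+1})}$. A \emph{closed $k$-geodesic} is a closed path $P$ whose windows are pointed $k$-faces and for which the product $K(P)$ of the weights over one period is nonzero.

\begin{proposition}\label{prop:scalar}
If $X$ is locally ordered, then
\begin{equation}\label{eq:euler}
Z_k^\epsilon(X,u)=\prod_{[P]}\bigl(1-\epsilon(P)K(P)u^{\ell(P)}\bigr)^{-1}=\det\bigl(\Id+(-1)^kT_k\bigr)^{-1},
\end{equation}
where $[P]$ runs over the classes of primitive closed $k$-geodesics.
\end{proposition}

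\begin{proof}
Let $P$ be a closed $k$-gallery. By Lemma~\ref{lem:refine}, the short paths $b_j$ can be chosen independently, and \eqref{eq:tight} involves only $b_{k+1}$ and the vertices $v_i$. So $\tr H_P$ is a product of one factor for each step.

Let $y\in\hP(v_k)$ represent $v_{k+1}$, with $y=\pi v_k$ if the arrow is a loop. Condition \eqref{eq:tight} says that $y\not\le v_0$ and that $b_{k+1}^-$ ends at some $p\le v_0$. By Hall's formula, the chains from $v_k$ to $p$ have signed count $\mu_{v_k}(p)$. The factor is therefore
\[
\one[y\not\le v_0]\sum_{p\le v_0,\ p<y}\mu_{v_k}(p)=\sum_{p\le v_0,\ p\le y}\mu_{v_k}(p).
\]
Here $\one[\cdot]$ is the indicator, and both sides vanish if $y\le v_0$.

If a pointed $k$-face is followed by a full turn, then $v_k<v_0<y$ and the factor is zero. Such a step occurs in every nonstationary closed gallery having a full turn among its windows. All other nonstationary galleries have $\tr H_P=K(P)$. Thus the three expressions in \eqref{eq:euler} have the same logarithm.
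\end{proof}

\begin{example}[Three colors]\label{ex:three}
Let $n=3$. A chamber step has weight $1$ if $v_3\ne v_0$ and weight $0$ otherwise. Hence $Z_2^\epsilon(X,u)$ is the function $Z_2(X,-u)$ of \cite{KW}. For an edge step, the weight is read from $\Lk(v_1)$:
\[
K(v_0,v_1,v_2)=
\begin{cases}
0,&v_0,v_2\text{ equal or adjacent},\\
1-c,&v_0,v_2\text{ distinct lines with $c$ common points},\\
1,&\text{otherwise}.
\end{cases}
\]
\end{example}

\begin{proposition}\label{prop:lattice}
Let $X$ be locally ordered.
\begin{enumerate}
\item If $\hP(v_k)$ is a lattice, the weight \eqref{eq:K} is $1$ when $v_0\wedge v_{k+1}=v_k$ and is $0$ otherwise.
\item Suppose every $\hP(x)$ is a modular lattice of rank $n$ in which $y\in\Lk(x)$ has rank $\ell(x,y)$. Put $w=v_1$ if $k\ge2$ and $w=\pi v_1$ if $k=1$. A closed path whose windows are pointed $k$-faces is a $k$-geodesic if and only if, at every step, $v_0$ and $v_{k+1}$ are complements in the interval $[v_k,w]$ of $\hP(v_k)$.
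\end{enumerate}
\end{proposition}

\begin{proof}
In (1), the sum runs over the interval $[v_k,v_0\wedge v_{k+1}]$. In (2), complements have weight $1$ by (1). Conversely, if the meet is trivial, then $v_0\vee v_{k+1}$ has rank $\ell(v_k,v_0)+\ell(v_k,v_{k+1})$. It lies below $w$, which has rank $\ell(v_k,v_0)+\ell(v_0,v_1)$. Hence $\ell(v_k,v_{k+1})\le\ell(v_0,v_1)$, with equality exactly when the join is $w$. Both sides sum to $\ell(P)$ over a period, so equality holds at every step.
\end{proof}

For $k=1$, the rule in (1) is the condition that defines Garside's greedy normal form; see \cite{Be}.

\section{M\"obius Vertex Polynomial}\label{s:mobius}

For an arbitrary finite colored complex, define
\begin{equation}\label{eq:A}
(\hA(u)f)(x)=\sum_{b}(-1)^{|b|}u^{\ell(b)}f(\text{end of }b),\qquad M(X,u)=\det\hA(u),
\end{equation}
where $b$ runs over the short paths starting at $x$, including the trivial one.

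The coefficient of $f(x)$ is $1+\widetilde\chi(\Lk(x))u^n$, where $\widetilde\chi$ is the reduced Euler characteristic. For a neighbor $y$, the coefficient of $f(y)$ is $\widetilde\chi(\Lambda)u^{\ell(x,y)}$, where $\Lambda$ is the part of the link of the edge $\{x,y\}$ spanned by the vertices $z$ with $\ell(x,z)<\ell(x,y)$. If $X$ is locally ordered, these Euler characteristics are $\mu_x(\pi x)$ and $\mu_x(y)$. So $M(X,u)$ extends the polynomial of \cite{KW}.

\begin{theorem}[Main zeta identity]\label{thm:main}
For every finite complex $X$ colored by $\Z/n\Z$,
\[
\prod_{k=1}^{\dim X}Z_k^\epsilon(X,u)^{(-1)^{k+1}}=(1-u^n)^{\chi(X)}M(X,u)^{-1}.
\]
\end{theorem}

\begin{remark}[The known cases]
In a weak $A_2$ link, complementary elements are a point and a line that are not incident, that is, opposite vertices. By Proposition~\ref{prop:lattice}(2), the theorem becomes \eqref{eq:KW}.

For the building of $\mathrm{PGL}_n$ with residue field of order $q$, complementation is the successor relation of \cite[Section~3]{KY}. Moreover $\hA(u)=\sum_{i=0}^n(-1)^iq^{\binom i2}A_iu^i$, where $A_i$ sums over the arrows of length $i$ and $A_0=\Id$. This is the Hecke polynomial of the standard $L$-function, and we obtain the main identity of \cite{KY}.
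\end{remark}

\section{Closed Paths and the Proof of the Main Identity}\label{s:proof}

\subsection{Monotone maps of a discrete circle}

Let $N\ge1$, and let $f\colon\Z\to\Z$ be nondecreasing with $f(i)>i$ and $f(i+N)=f(i)+N$. For a nonempty set $S\subset\Z/N\Z$, list its preimage in $\Z$ as $\dots<s_0<s_1<\cdots$. Say that $S$ is \emph{dense} if $s_{j+1}<f(s_j)$ for all $j$, and that $S$ has \emph{shift $a$} if $f(s_j)=s_{j+a}$ for all $j$.

\begin{lemma}\label{lem:circle}
We have
\[
\sum_{S\text{ dense}}(-1)^{|S|}=\sum_{a\ge2}\ \sum_{S\text{ of shift }a}(-1)^{|S|+a(|S|+1)}.
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the number of sets of shift $1$. We show that both sides equal $\nu-1$.

A set $S$ has a shift exactly when $f$ permutes it, because an increasing bijection of $\{s_j\}$ is a translation of the index. So the sets with a shift are the nonempty unions of cycles of $f$ on $\Z/N\Z$. A set of size $m$ and shift $a$ consists of $\gcd(a,m)$ cycles, and $\gcd(a,m)\equiv m+a(m+1)\pmod 2$. Since $f$ has at least one cycle, the sum on the right, extended to all $a\ge1$, equals $-1$. The terms with $a=1$ contribute $-\nu$. Thus the right side is $\nu-1$.

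For the left side we use a graded Cartan determinant; compare \cite{SW}. Let $G$ be a strictly upper triangular $\Z\times\Z$ matrix with finitely many nonzero entries in each row and with $G(i+N,j+N)=G(i,j)$. Fold it to the $N\times N$ matrix $\overline G(i,j)=\sum_{h\ge0}G(i,j+hN)z^h$, where $0\le i,j<N$. Folding respects products. The coefficient of $z$ in $-\log\det(\Id-\overline G)=\sum_m\tr\overline G^{\,m}/m$ is
\[
\Theta(G)=\sum_{S\ne\emptyset}\ \prod_{j=1}^{|S|}G(s_{j-1},s_j).
\]
Now take
\[
G_1(i,j)=-\one[i<j<f(i)],\quad G_2(i,j)=\one[j=i+1],\quad G_3(i,j)=\one[j=f(i)].
\]
Telescoping gives $(\Id-G_1)(\Id-G_2)=\Id-G_3$, so $\Theta(G_1)+\Theta(G_2)=\Theta(G_3)$. Here $\Theta(G_1)$ is the left side of the lemma, $\Theta(G_2)=1$ and $\Theta(G_3)=\nu$.
\end{proof}

\subsection{The path identity}

We state the next step abstractly, since it will be used twice. Let $\Gamma$ act freely on a set $V$ with finitely many orbits. Fix the following $\Gamma$-invariant data:
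\begin{enumerate}
\item a set of ordered pairs called arrows, finitely many starting at each point, with positive integer lengths;
\item a family of paths called short, which is closed under subpaths and contains all paths with at most one arrow.
\end{enumerate}
Define $\hA(u)$ by \eqref{eq:A}, over $\Z[[u]]$, and put $\omega(b)=(-1)^{|b|-1}u^{\ell(b)}$.

A \emph{closed chain with $m$ blocks} is a closed path whose period is cut into nontrivial paths $b_1,\dots,b_m$, starting at the base point. We extend $(b_j)$ periodically to all $j\in\Z$. The chain has weight $\omega(b_1)\cdots\omega(b_m)$. It is \emph{$k$-tight} if every $k+1$ consecutive blocks satisfy \eqref{eq:tight}. Let $R_{k,m}$ be the total weight of the $k$-tight closed chains with $m$ blocks. Finally, a closed path is \emph{confined} if all finite subpaths of its periodic extension are short.

\begin{proposition}[Path identity]\label{prop:path}
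In $\mathbb Q[[u]]$,
\[
-\log\det\hA(u)=\sum_{C\text{ confined}}\frac{\omega(C)}{|C|}+\sum_{k\ge1}(-1)^{k+1}\sum_{m\ge1}\frac{(-1)^{(k+1)m}}mR_{k,m}.
\]
\end{proposition}

\begin{proof}
The left side is $\sum_m\tr(\Id-\hA(u))^m/m$, and $\tr(\Id-\hA(u))^m$ is the total weight of the closed chains with $m$ short blocks.

A closed chain with $m$ blocks and $N$ arrows is a pair $(C,S)$, where $C$ is a closed path with $N$ steps and $S\subset\Z/N\Z$ is a set of $m$ cut points containing $0$. Its weight is $(-1)^{N-m}u^{\ell(C)}$. All conditions on chains used here are invariant under rotation. We may therefore replace $1/m$ by $1/N$ on both sides and drop the requirement $0\in S$. It then suffices to fix $C=(x_i)$ and compare the multiples of $(-1)^Nu^{\ell(C)}/N$ that it contributes.

If $C$ is confined, every nonempty $S$ has short blocks and none is tight. Both sides give $-1$.

Otherwise, let $f(i)$ be the least $j>i$ such that $(x_i,\dots,x_j)$ is not short. It is finite by periodicity, and it is nondecreasing because subpaths of short paths are short. The blocks of $S$ are short exactly when $S$ is dense. They are $k$-tight exactly when $S$ has shift $k+1$. So the required equality is Lemma~\ref{lem:circle}. Each pair $(C,S)$ is tight for at most one $k$, so all sums are finite in each degree.
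\end{proof}

\subsection{Proof of the main zeta identity}

In a colored complex no closed path is confined, since short paths have length at most $n$. Also $R_{k,m}=\tr\widetilde T_k^{\,m}$ by the definition of $\widetilde T_k$. Propositions~\ref{prop:path} and~\ref{prop:rational} give
\[
-\log M(X,u)=\sum_{k\ge1}(-1)^{k+1}\bigl(\log Z_k^\epsilon(X,u)-N_{k-1}\log(1-u^n)\bigr).
\]
Since $\sum_{k\ge1}(-1)^{k+1}N_{k-1}=\chi(X)$, exponentiating proves Theorem~\ref{thm:main}.\qed

\begin{remark}[Twists]
Let $\sigma$ be a finite-dimensional complex representation of $\Gamma$. The proof is unchanged if each closed path is weighted by $\tr\sigma(\gamma)$. Then $\hA(u)$ acts on $\sigma$-equivariant functions, $H_P$ becomes $H_P\otimes\sigma(\gamma)$, and the exponent becomes $\chi(X)\dim\sigma$. For $\mathrm{PGL}_3$, such Artin $L$-functions were studied in \cite{KL2}.
\end{remark}

\section{Necessity of the Hexagon Condition for Opposition}\label{s:converse}

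In this section $n=3$ and $\Gamma=1$. As in \cite{KW}, let $Z_1(X,u)$ be the unweighted Euler product over the primitive closed edge paths in which $v_{i-1}$ and $v_{i+1}$ always have distance $3$ in $\Lk(v_i)$.

\begin{theorem}\label{thm:converse}
Let $X$ be a finite pure $3$-colored triangular complex in which every edge lies in at least two chambers and no link contains a $4$-cycle. Then \eqref{eq:KW} holds if and only if every link is a weak $A_2$ link.
\end{theorem}

\begin{proof}
Sufficiency is the theorem of \cite{KW}. Assume \eqref{eq:KW}. Then $Z_1=Z_1^\epsilon$ by Theorem~\ref{thm:main}. The weights in Example~\ref{ex:three} are $0$ or $1$, and every path counted by $Z_1$ is a $1$-geodesic whose arrows have equal lengths. Hence no closed $1$-geodesic uses arrows of both lengths.

Call a path of arrows of length $1$ \emph{straight} if all its steps have weight $1$. We claim that every arrow of length $1$ lies on a closed straight path. Let $F$ be the set of edges of a link, viewed as point--line flags. We first find a permutation $\beta$ of $F$ such that the line of each flag $\varphi$ is not incident with the point of $\beta(\varphi)$. By the Frobenius--K\"onig theorem, it is enough to show that $|S|+|S'|\le|F|$ whenever $S,S'\subset F$ are nonempty and all lines of $S$ are incident with all points of $S'$.

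As there is no $4$-cycle, $S$ involves only one line or $S'$ only one point. By symmetry, let $S'$ involve only the point $p$, so $|S'|\le\deg p$. On each line through $p$ choose another point, and through that point choose another line. This gives $\deg p$ distinct flags whose lines miss $p$. Hence $|S|\le|F|-\deg p$, as required.

Each flag at $v$ determines both an incoming and an outgoing arrow of length $1$, together with a chamber containing them. So the maps $\beta$ combine to a permutation of the finite set of pairs (arrow of length $1$, chamber containing it). Its cycles give closed straight paths, which proves the claim.

Suppose two lines $l,l'$ of $\Lk(v)$ have no common point. Choose closed straight paths $g,g'$ based at $v$ and ending with $(l,v)$ and $(l',v)$. After taking powers, they have the same number of arrows. Delete their longest common initial segment. The remaining paths are nontrivial and leave a common vertex through distinct points of its link. By Example~\ref{ex:three}, the first followed by the reverse of the second is a closed $1$-geodesic. It uses arrows of both lengths, a contradiction. So any two lines of a link meet.

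Replacing $\tau$ by $-\tau$ and reversing all paths preserves each term of \eqref{eq:KW} and exchanges points with lines. So any two points lie on a line. Each link is now a bipartite graph of diameter $3$, girth $6$ and minimum degree at least $2$. Such a graph is a building of type $A_2$ \cite[Chapter~4]{AB}, so any two of its edges lie on a hexagon.
\end{proof}

\section{Gated Cell Systems}\label{s:gated}

We now apply the path identity to cells that carry a metric in place of a coloring. For gates in metric spaces and buildings, see \cite{DS}.

\begin{definition}[Gated cell system]
Let a set $V$ be covered by finite nonempty subsets called \emph{cells}, with each point in finitely many cells. Let $d(x,y)$ be an integer defined whenever $x,y$ lie in a common cell, and suppose $d$ is a metric on each cell. This is a \emph{gated cell system} if:
\begin{enumerate}
\item a nonempty intersection of two cells is a cell;
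\item if $c\subset h$ are cells and $y\in h$, there is a point $g\in c$, the \emph{gate} of $y$, with $d(x,y)=d(x,g)+d(g,y)$ for all $x\in c$.
\end{enumerate}
A nonempty set $H$ is \emph{small} if it lies in a cell, and its \emph{hull} $\hull H$ is the least such cell. The system is \emph{flag} if three sets with a common point have small union whenever their pairwise unions are small.
\end{definition}

The cubes of a locally finite CAT(0) cube complex form a flag system. The spherical residues of any locally finite building form a gated cell system on its chambers, which need not be flag.

For a small pair $x,y$, let $I(x,y)$ be the set of $z\in\hull{x,y}$ \emph{between} them, meaning $d(x,z)+d(z,y)=d(x,y)$. A larger cell contains no further points between $x$ and $y$. Indeed, if $z$ is such a point and $g$ is its gate in $\hull{x,y}$, then $d(x,y)=d(x,g)+d(g,y)+2d(g,z)$, so $z=g$. It follows that, for cells $c\subset h$ with $x\in c$ and $y\in h$,
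\begin{equation}\label{eq:gate}
x\text{ is the gate of $y$ in }c\iff c\cap I(x,y)=\{x\}.
\end{equation}

Let $\Gamma$ preserve the system and act freely on points and on cells, with finitely many orbits. Write $X$ for the quotient. An arrow is a small pair of distinct points, with length $d$. A \emph{$k$-frame} is a tuple $(v_0,\dots,v_k)$ of distinct points forming a small set. To consecutive $k$-frames attach the weight
\begin{equation}\label{eq:Kcell}
K(v_0,\dots,v_{k+1})=\sum_{\substack{U\subset I(v_k,v_{k+1})\setminus\{v_k\}\\ \{v_0,\dots,v_k\}\cup U\text{ small}}}(-1)^{|U|}.
\end{equation}
Define closed $k$-geodesics, $T_k$ and $Z_k^\epsilon(X,u)$ as in \eqref{eq:euler}, with frames in place of pointed faces. Only finitely many $Z_k^\epsilon$ differ from $1$.

In a flag system, the sets $U$ in \eqref{eq:Kcell} are closed under unions, so they are all the subsets of one set. The weight is then $0$ or $1$, and it is $1$ exactly when
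\begin{equation}\label{eq:succ}
\{v_0,\dots,v_k,z\}\text{ is not small for any }z\in I(v_k,v_{k+1})\setminus\{v_k\}.
\end{equation}
For cube complexes and $k=1$, this defines the normal cube paths of Niblo and Reeves \cite{NR}.

For a cell $c$, let $G_c=(u^{d(x,y)})_{x,y\in c}$. Define integers $\kappa_c$ by $\sum_{h\supset c}\kappa_h=1$. Then
\begin{equation}\label{eq:kappa}
\sum_{c\supset H}\kappa_c=\one[H\text{ small}]
\end{equation}
for every nonempty set $H$. Extending each $G_c^{-1}$ by zero, put
\[
\hA(u)=\sum_c\kappa_cG_c^{-1},\qquad M(X,u)=\det\hA(u).
\]
For graphs and hypergraphs, sums of local inverses of this kind appear in the Bethe--zeta formula of Watanabe and Fukumizu \cite{WF}.

\begin{theorem}\label{thm:gated}
For every such quotient $X$ of a gated cell system,
\[
\prod_{k\ge1}Z_k^\epsilon(X,u)^{(-1)^{k+1}}=M(X,u)^{-1}\prod_{c\bmod\Gamma}(\det G_c)^{-\kappa_c}.
\]
\end{theorem}

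\begin{proof}
Call a path short if its vertex set is small. By the geometric series, $G_c^{-1}(x,y)$ is the sum of $(-1)^{|b|}u^{\ell(b)}$ over the paths from $x$ to $y$ in $c$. By \eqref{eq:kappa}, the operator $\hA(u)$ is therefore given by \eqref{eq:A}. We evaluate the terms of Proposition~\ref{prop:path}.

The vertex set of a confined closed path is small, because each point lies in finitely many cells. Its hull is fixed by $\gamma$, so $\gamma=1$. By \eqref{eq:kappa}, the confined paths contribute $\sum_{c\bmod\Gamma}\kappa_c\log\det G_c$.

It remains to prove $R_{k,m}=\tr T_k^m$. Fix an arrow $(x,y)$, a finite set $H\ni x$ and a cell $h\supset\{x,y\}$. Let $W(h)$ be the sum of $\omega(b)$ over the paths $b$ from $x$ to $y$ in $h$ such that $H\cup b^-$ is small and $H\cup b$ is not. By \eqref{eq:kappa}, the indicator of this condition is
\[
\sum_{c\supset H,\ y\notin c}\kappa_c\,\one[b^-\subset c].
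\]
For such a cell $c$, put $e=c\cap h$ and let $g$ be the gate of $y$ in $e$. The paths with $b^-\subset e$ have total weight
\[
\sum_{z\in e}G_e^{-1}(x,z)u^{d(z,y)}=\sum_{z\in e}G_e^{-1}(x,z)G_e(z,g)u^{d(g,y)}=\one[g=x]\,u^{d(x,y)}.
\]
Using \eqref{eq:gate}, and then inclusion--exclusion and \eqref{eq:kappa}, we obtain
\begin{equation}\label{eq:W}
W(h)=u^{d(x,y)}\sum_{\substack{c\supset H\\ c\cap I(x,y)=\{x\}}}\kappa_c
=u^{d(x,y)}\sum_{\substack{U\subset I(x,y)\setminus\{x\}\\ H\cup U\text{ small}}}(-1)^{|U|}.
\end{equation}
This is independent of $h$. By induction on $h$, the paths whose hull is exactly $h$ therefore contribute zero unless $h=\hull{x,y}$.

Now group the $k$-tight closed chains by the endpoints $v_{j-1},v_j$ and the hulls $h_j$ of their blocks $b_j$. The last vertex of a block in such a chain does not occur earlier in that block, so $(v_{j-1},v_j)$ is an arrow. Once these data are fixed, the tightness condition ending at $b_j$ involves only $b_j$ and the set $H_j=h_{j-k}\cup\dots\cup h_{j-1}$. The total weight of the group is thus a product of $m$ sums of the kind just computed. It vanishes unless $h_j=\hull{v_{j-1},v_j}$ for all $j$. In that case $H_j$ may be replaced by $\{v_{j-k-1},\dots,v_{j-1}\}$. The factor \eqref{eq:W} vanishes if this set is not small or contains $v_j$. So only sequences of $k$-frames survive, and their factors are the entries of $T_k$.
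\end{proof}

\section{Buildings of Classical Type}\label{s:classical}

\subsection{Cells and geodesics}

Let $r\ge2$. The hyperplanes $x_i\in\frac12\Z$ and $x_i\pm x_j\in\Z$ cut $\mathbb R^r$ into the Coxeter complex of type $\widetilde C_r$. It is the barycentric subdivision of the tiling by unit cubes with corners in $\Z^r$. A vertex has \emph{type} $j$ if it is the center of a $j$-cube, and we identify it with that cube.

Let $\mathcal B$ be a building of this type, not necessarily thick, with its complete apartment system. Assume that a panel lies in $\alpha+1$, $q+1$ or $\beta+1$ chambers, according as its wall has the form $x_i\in\frac12+\Z$, $x_i\pm x_j\in\Z$ or $x_i\in\Z$. Every locally finite thick building of type $\widetilde C_r$ has this form. So does every one of type $\widetilde B_r$ or $\widetilde D_r$, once its apartments are subdivided by the missing hyperplanes. The subdivision is well defined because the affine Weyl groups of these types are subgroups of that of $\widetilde C_r$. It gives $\alpha=1$ and $\alpha=\beta=1$, respectively.

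We use the following standard facts \cite{AB}. Any two simplices lie in an apartment. For a chamber $C$ of an apartment $\mathcal A$, there is a type-preserving retraction $\rho\colon\mathcal B\to\mathcal A$ that is an isomorphism on each apartment containing $C$. We call it a retraction \emph{at} any vertex of $C$. Since the Coxeter diagram is a path, ordering adjacent vertices by type gives a partial order whose chains are the simplices. On an apartment it is inclusion of cubes.

Let $V$ be the set of vertices of type $0$, and put $V(c)=\{x\in V:x\le c\}$. Join two points of $V$ if they lie below a common vertex of type $1$, and let $d$ be the graph distance. Retractions do not increase $d$, so $d$ is the $\ell^1$-distance on each apartment. This view of $\mathcal B$ is developed in \cite{CCHO}. We prove what we need.

\begin{lemma}\label{lem:cells}
The sets $V(c)$ form a flag gated cell system. Moreover:
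\begin{enumerate}
\item $V(c)\subset V(c')$ if and only if $c\le c'$, and the diameter of $V(c)$ is the type of $c$;
\item if $c$ and $y\in V$ lie in an apartment, the corner $g$ of $c$ nearest to $y$ satisfies $d(x,y)=d(x,g)+d(g,y)$ for all $x\in V(c)$;
\item the hull of a small pair is given by the cube it spans in any apartment containing it.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c,c'$ lie in an apartment $\mathcal A$, and let $x\in V(c)\cap V(c')$. Retracting $x$ to $\mathcal A$ shows that the two cubes meet in a cube $e$. For a retraction at $e$ we have $\rho x\le e$. As $\rho$ is an isomorphism on an apartment containing $x$ and $e$, we get $x\le e$. Thus $V(c)\cap V(c')=V(e)$.

For (1), compare the corners of $c$ and $c'$ in $\mathcal A$. For the diameter, put the simplices $\{x,c\}$ and $\{y,c\}$ in one apartment. For (2), retract at $g$:
\[
d(x,y)\ge d(\rho x,y)=d(\rho x,g)+d(g,y)=d(x,g)+d(g,y).
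\]
For (3), a retraction shows that a small pair $x,y$ spans a cube, which has type $d(x,y)$. By (1), no smaller cell contains the pair.

Finally, let $c_1,c_2,c_3\ge x$ have pairwise upper bounds. Choose $\mathcal A$ containing $\{x,c_1\}$ and $\{x,c_2\}$. By retraction, $c_1$ and $c_2$ span a cube $e$ of $\mathcal A$. Retract at $e$. The cubes $c_1,c_2,\rho c_3$ share the corner $x$ and pairwise lie in a cube, so all three lie in a cube. Hence $e$ and $\rho c_3$ have an upper bound. Pulling back to an apartment containing $e$ and $c_3$ shows that they have one as well.
\end{proof}

From now on we write $c$ for $V(c)$. Let $\Gamma$ act on $\mathcal B$ preserving types and freely on vertices, with finitely many orbits. Put $X=\Gamma\backslash\mathcal B$. In this section $N_j$ is the number of orbits of cells of type $j$, and $Z_k^\epsilon$, $\hA$ and $M$ are those of Section~\ref{s:gated}. All closed geodesics have weight $1$, and they are straight in the following sense.

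\begin{proposition}\label{prop:straight}
A closed path is a $k$-geodesic if and only if any $k+2$ consecutive vertices $v_0,\dots,v_{k+1}$ lie in an apartment where, after sign changes of the coordinates, the steps $v_1-v_0,\dots,v_k-v_{k-1}$ are nonzero $0$--$1$ vectors with disjoint supports and
\[
v_{k+1}-v_k=v_1-v_0.
\]
In particular, $Z_k^\epsilon=1$ for $k>r$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cells}(2), every point of $V$ has a gate in every cell. As before, a cell therefore contains all points between two of its points.

Consider a closed $k$-geodesic. The gate of $v_{i+1}$ in $\hull{v_{i-k},\dots,v_i}$ lies in $I(v_i,v_{i+1})$, so it is $v_i$ by \eqref{eq:succ}. Hence $d$ is additive along $v_0,\dots,v_{k+1}$, and the cells $c_j=\hull{v_0,v_j}$, $0\le j\le k$, form a chain. Choose an apartment containing this chain and $v_{k+1}$. Since $c_j$ has diameter $d(v_0,v_j)$, no point of $c_j$ is nearer to $v_{k+1}$ than $v_j$. So $v_j$ is the gate of $v_{k+1}$ in $c_j$, and it lies in the apartment.

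By additivity we may take all steps to have nonnegative coordinates. Since both windows are small, the first $k$ steps are $0$--$1$ vectors with disjoint supports, and so are the last $k$. By \eqref{eq:succ}, the last step uses only coordinates used by the first $k$. Its support therefore lies in that of the first step. Summing the sizes over a period shows that the supports are equal.

Conversely, take vertices in the stated position, and let $z\in I(v_k,v_{k+1})$ with $\{v_0,\dots,v_k,z\}$ small. Retract at $v_k$. Then $\rho z$ is between $v_k$ and $v_{k+1}$ and lies in a cube with $v_0$. This forces $\rho z=v_k$, hence $z=v_k$.
\end{proof}

\subsection{The local factors}

For a cell $c$ of type $j$, the number $-\kappa_c$ is the reduced Euler characteristic of the poset of cells strictly containing $c$. This poset is a spherical building of type $C_{r-j}$ with parameters $q,\beta$. By the Solomon--Tits theorem, $\kappa_c$ equals
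\[
\kappa_j=(-\beta)^{r-j}q^{(r-j)(r-j-1)}.
\]
Write $[i]=1+q+\dots+q^{i-1}$, and for $0\le s\le j$ put
\[
D_j(u)=\prod_{i=0}^{j-1}(1-q^iu)(1+\alpha q^iu),\qquad
\lambda_{j,s}(u)=\prod_{i=0}^{s-1}(1-q^iu)\prod_{i=0}^{j-s-1}(1+\alpha q^iu).
\]
The next lemma is the usual spectral calculation for dual polar graphs; compare \cite[Section~9.4]{BCN}.

\begin{lemma}\label{lem:local}
A cell $c$ of type $j$ is a distance-regular graph. Let $m_{j,s}$ be the multiplicity of $\alpha[j-s]-[s]$ as an eigenvalue of this graph; it depends only on $j,s,\alpha,q$. Then $\det G_c$ equals
\[
\Delta_j(u)=\prod_{s=0}^j\lambda_{j,s}(u)^{m_{j,s}}.
\]
If $x,y\in c$ and $d(x,y)=j$, then $G_c^{-1}(x,y)=(-u)^jq^{\binom j2}/D_j(u)$.
\end{lemma}

\begin{proof}
Let $x,y\in c$ have distance $i$. The cells between $y$ and $c$ form a projective geometry of order $q$. So $y$ lies in $[j]$ cells of type $1$ inside $c$, of which $[i]$ lie in $\hull{x,y}$. Each has $\alpha+1$ points. For such a cell $e$, use an apartment containing $\{x,c\}$ and $\{y,e,c\}$. It shows that the gate of $x$ in $e$ has distance $i-1$ from $x$ if $e\subset\hull{x,y}$, and is $y$ otherwise. Hence $y$ has
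\[
[i],\qquad(\alpha-1)[i],\qquad\alpha([j]-[i])
\]
neighbors in $c$ at distance $i-1$, $i$, $i+1$ from $x$. Thus $c$ is distance-regular. These numbers determine its spectrum, and each distance matrix is a polynomial in the adjacency matrix $B$.

Define $\partial u^i=[i]u^{i-1}$ and $\mathcal D=(1-u)(1+\alpha u)\partial+\alpha[j]u$, acting on polynomials of degree at most $j$. The counts above say that $BG_c=\mathcal DG_c$. So on an eigenspace of $B$, the matrix $G_c$ acts by an eigenpolynomial of $\mathcal D$ with the same eigenvalue and with constant term $1$. From
\[
\frac{\lambda_{j,s}(qu)}{\lambda_{j,s}(u)}=\frac{(1-q^su)(1+\alpha q^{j-s}u)}{(1-u)(1+\alpha u)}
\]
we get $\mathcal D\lambda_{j,s}=(\alpha[j-s]-[s])\lambda_{j,s}$ for $q\ne1$, and hence also for $q=1$. These $j+1$ eigenvalues are distinct, so there are no other eigenpolynomials up to scalars. This gives the determinant.

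It also shows that the entries of $D_jG_c^{-1}$ are polynomials of degree at most $j$. By the triangle inequality, an entry of $G_c^{-1}$ at distance $i$ has the form $\mu_iu^i+O(u^{i+1})$. Two points at distance $i$ are joined by $[1][2]\cdots[i]$ shortest paths, so $\binom ih_q$ of the points between them have distance $h$ from the first. Now $G_c^{-1}G_c=\Id$ gives $\sum_h\binom ih_q\mu_h=0$ for $i\ge1$. By the $q$-binomial theorem, $\mu_i=(-1)^iq^{\binom i2}$. Taking $i=j$ proves the last assertion.
\end{proof}

\subsection{The standard $L$-function}

We recall the Satake isomorphism; see \cite{Ma} for groups and \cite{P1,P2} for regular buildings. For integers $\nu_1\ge\dots\ge\nu_r\ge0$, let $(A_\nu f)(x)$ be the sum of $f(y)$ over those $y\in V$ for which $y-x$ is a signed permutation of $\nu$ in an apartment. Let $\rho_\infty\colon\mathcal B\to\mathbb R^r$ be the retraction onto an apartment centered at the chamber at infinity $x_1>\dots>x_r>0$. For $z\in(\mathbb C^\times)^r$ put
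\[
\phi_z(x)=\prod_{i=1}^r(Q_iz_i)^{\rho_\infty(x)_i},\qquad Q_i=\sqrt{\alpha\beta}\,q^{r-i},\qquad Q=Q_1.
\]
Then $A_\nu\phi_z=\mathcal S(A_\nu)(z)\phi_z$, where $\mathcal S$ is an algebra isomorphism from the span of the $A_\nu$ onto the Laurent polynomials invariant under permutations and inversions of the $z_i$. The exponents of $\mathcal S(A_\nu)$ lie in the convex hull of the signed permutations of $\nu$, and the coefficient of $z^\nu$ is $\prod_iQ_i^{\nu_i}$.

The joint eigenvalues of the $A_\nu$ on $\Gamma$-invariant functions are evaluations at $N_0$ points $z$, counted with multiplicity. With the outer product taken over these points, put
\[
L(X,u)=\prod_z\prod_{i=1}^r(1-z_iu)^{-1}(1-z_i^{-1}u)^{-1}.
\]

\begin{theorem}[Zeta identity for classical types]\label{thm:classical}
For every finite quotient $X=\Gamma\backslash\mathcal B$ as above,
\[
\prod_{k=1}^rZ_k^\epsilon(X,u)^{(-1)^{k+1}}=D_r(u)^{N_0}\prod_{j=1}^r\Delta_j(u)^{-\kappa_jN_j}\cdot L(X,Qu).
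\]
\end{theorem}

\begin{proof}
By regularity, the entry of $\hA(u)$ at a small pair depends only on its distance, and all other entries vanish. So $\hA(u)$ is a combination of the $A_\nu$ with $\nu_1\le1$. By Theorem~\ref{thm:gated}, Proposition~\ref{prop:straight} and Lemma~\ref{lem:local}, it suffices to prove, for small complex $u\ne0$, that
\begin{equation}\label{eq:satake}
\mathcal S(\hA(u))(z)=D_r(u)^{-1}\prod_{i=1}^r(1-Quz_i)(1-Quz_i^{-1}).
\end{equation}

We first show that $\hA(u)\phi_z=0$ when $Quz_1=1$. Every simplex lies in an apartment containing the chosen chamber at infinity, and $\rho_\infty$ gives coordinates on it. In such an apartment, let $y^+=y+(1,0,\dots,0)$, and let $c^+$ be the face of the cube $c$ on which the first coordinate is largest. These do not depend on the apartment. Indeed, they lie on the geodesic rays from $y$ and from the center of $c$ to a fixed point at infinity, at distances determined by $\rho_\infty$.

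Our assumption on $z_1$ gives $\phi_z(y)=u\phi_z(y^+)$. The gate $g$ of a point $y\in c$ in $c^+$ is $y$ or $y^+$, so $\phi_z(y)=u^{d(y,g)}\phi_z(g)$. Let $\psi=G_{c^+}^{-1}\phi_z$, extended by zero. Then $(G_c\psi)(y)=u^{d(y,g)}(G_{c^+}\psi)(g)=\phi_z(y)$ for $y\in c$. Thus $G_c^{-1}\phi_z=G_{c^+}^{-1}\phi_z$, and
\[
(\hA(u)\phi_z)(x)=\sum_{e\ni x,\ e=e^+}\eta_e\,(G_e^{-1}\phi_z)(x),\qquad \eta_e=\sum_{c:\,c^+=e}\kappa_c.
\]
For $e$ in this sum, the set $e\cup\{x^+\}$ is small. A cell $c\supset e$ satisfies $c^+\supset e$ exactly when $x^+\notin c$, as one sees in an apartment as above containing $\{x,e,c\}$. By \eqref{eq:kappa},
\[
\sum_{e'\supset e}\eta_{e'}=\sum_{c\supset e}\kappa_c-\sum_{c\supset e\cup\{x^+\}}\kappa_c=0.
\]
Downward induction gives $\eta_e=0$ for all these $e$. So $\hA(u)\phi_z=0$.

The left side of \eqref{eq:satake} is symmetric and has degree at most one in each $z_i+z_i^{-1}$. By the vanishing just proved, it is a constant multiple of the product on the right. Only $A_{(1,\dots,1)}$ contributes to its coefficient of $z_1\cdots z_r$. A small pair at distance $r$ lies in a single cell, and $\kappa_r=1$. By Lemma~\ref{lem:local}, that coefficient is
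\[
\frac{(-u)^rq^{\binom r2}}{D_r(u)}\,Q_1\cdots Q_r=\frac{(-Qu)^r}{D_r(u)}.
\]
This determines the constant and proves \eqref{eq:satake}.
\end{proof}

\begin{remark}[Split classical groups]
Let $G$ be a split classical group over a local field $F$ with residue field of order $q$, and let $\Gamma$ be a torsion-free cocompact lattice in $G(F)$. The theorem applies with the following parameters. The last column is the standard $L$-function of the unramified part of $L^2(\Gamma\backslash G(F))$.
\[
\begin{array}{c|c|c|c}
G&(\alpha,\beta)&Q&\text{standard $L$-function}\\ \hline
\mathrm{SO}_{2r}&(1,1)&q^{r-1}&L(X,u)\\
\mathrm{SO}_{2r+1}&(1,q)&q^{r-1/2}&L(X,u)\\
\mathrm{Sp}_{2r}&(q,q)&q^{r}&(1-u)^{-N_0}L(X,u)
\end{array}
\]
The choice of the kernel $u^{d(x,y)}$ was suggested by the unramified calculation in the doubling method \cite{GPR}, where the corresponding Hecke series produces the standard $L$-factor.
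\end{remark}

\section{Verification on Examples}\label{s:examples}

The following computations check the signs and exponents.

\begin{example}[Complete tripartite complexes]
Let $X$ have $s+1$ vertices of each of three colors and all possible chambers, where $s\ge1$. Put $t=u^3$. The links are complete bipartite graphs, so they contain no opposite vertices. Here $\chi(X)=1+s^3$, and the M\"obius values at a point, a line and $\pi x$ are $-1$, $s$ and $-s^2$. Separating the functions that are constant on each color gives
\[
M(X,u)=(1-t)(1+s^3t)^2(1-s^2t)^{3s}.
\]
The $1$-geodesics are the non-backtracking paths in the three two-colored subgraphs, with weights alternating between $1$ and $-s$. Ihara's formula for $K_{s+1,s+1}$, with the square of the variable replaced by $-st$, gives
\[
Z_1^\epsilon(X,u)^{-1}=\bigl((1+s^3t)(1-s^2t)^{2s}(1+st)^{s^2}\bigr)^3.
\]
Three chamber steps act by $t(J-\Id)^{\otimes3}$, where $J$ is the all-ones matrix of size $s+1$. Hence
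\[
Z_2^\epsilon(X,u)^{-1}=(1+s^3t)(1-s^2t)^{3s}(1+st)^{3s^2}(1-t)^{s^3}.
\]
These formulas satisfy $Z_1^\epsilon/Z_2^\epsilon=(1-t)^{1+s^3}M^{-1}$, as Theorem~\ref{thm:main} asserts.
\end{example}

\begin{example}[The group $\mathrm{PGSp}_4$]
Take $r=2$ and $(\alpha,\beta)=(1,q)$ in Theorem~\ref{thm:classical}. Then $N_0$ and $N_2$ count the special and nonspecial vertices of the quotient of the thick building, and $N_1$ counts the edges between special vertices. The cells of types $1$ and $2$ are $K_2$ and $K_{q+1,q+1}$. Thus $\kappa_1=-q$, $\kappa_2=1$, and
\[
\Delta_1=1-u^2,\qquad\Delta_2=(1-u^2)^{2q+1}(1-q^2u^2),\qquad D_2=(1-u^2)(1-q^2u^2).
\]
Since $\chi(X)=N_0+qN_1-(2q+1)N_2$, the right side of the identity is
\[
(1-u^2)^{\chi(X)}(1-q^2u^2)^{N_0-N_2}L(X,q^{3/2}u).
\]
This agrees with \cite[Theorem~1.1]{FLW}, which was proved by representation theory.
\end{example}

\end{document}
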